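\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\PN}{P(\N)}
\newcommand{\roth}{{[\N]^{\infty}}}
\newcommand{\Fin}{{[\N]^{<\infty}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\ufin}{\mathsf{U}_\mathrm{fin}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
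\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\title[The hereditary Menger Problem]{The hereditary Menger Problem:
Consistently, only countable solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menger's Conjecture is refuted, in ZFC, by adjoining the finite subsets of $\N$
to a suitable dominating set. The resulting set has Menger's covering property,
but its dominating part does not. We show that this defect cannot be removed.
It is consistent that every uncountable set $X\sbst\PN$ has the following property:
\begin{quote}
There is a continuous map $\varphi\colon\PN\to\PN$ such that $\varphi[X]$ contains a scale.
\end{quote}
Consistently, therefore, every hereditarily Menger set of reals is countable,
and so is every set of reals with Menger's property for countable Borel covers.
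This settles the problem from Issue 6 of the \emph{SPM Bulletin}.

One step of the proof uses the interval-and-pigeonhole argument from Tsaban's treatment of
Hurewicz's Conjecture, in a fusion lemma for a proper forcing notion.
The combinatorial part, Section 2, uses no forcing.
\end{abstract}

\maketitle

\tableofcontents

\section{The hereditary Menger Problem}

The covering property studied here goes back to a 1924 paper of Menger \cite{Menger24}.
In the form found by Hurewicz \cite{Hure25}, it says of a space $X$:
\begin{quote}
Whenever $\cU_1,\cU_2,\dots$ are open covers of $X$, one can choose a finite
$\cF_n\sbst\cU_n$ for each $n$, so that the chosen sets together cover $X$.
\end{quote}
Such a space is said to be \emph{Menger}, or to satisfy $\sfin(\rmO,\rmO)$.
The choice can always be made so that each point lies in $\bigcup\cF_n$ for
infinitely many $n$.\footnote{Partition $\N$ into infinitely many infinite sets,
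and use the property on each of them.}
Continuous images and $F_\sigma$ subsets of Menger spaces are Menger.
A space is \emph{hereditarily Menger} if all of its subspaces are Menger.

Let $\N=\{1,2,\dots\}$, and give $\PN$ the topology of the Cantor space.
It is the disjoint union of $\Fin$, the finite sets, and $\roth$, the infinite ones.
We identify $a\in\roth$ with its increasing enumeration $a(1)<a(2)<\dots$, and write
$f\le^* g$ if $f(n)\le g(n)$ from some point on.
A set $S\sbst\roth$ is \emph{dominating} if each $f\in\NN$ is $\le^*$ some member of $S$,
and $\fd$ is the least cardinality of such a set.
A \emph{scale} is a dominating set that can be enumerated $\le^*$-increasingly in type $\fd$.
If $\fd=\aleph_1$, a straightforward recursion finds a scale inside any dominating set.
For a proof of the following lemma, see \cite[Section 1]{Book}.

\begin{lem}[Hurewicz \cite{Hure27}]\label{hur}
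Sets of reals of cardinality less than $\fd$ are Menger. Dominating sets are not.
\end{lem}

Menger conjectured that a metric space with his property must be $\sigma$-compact.
Fremlin and Miller \cite{FM88} refuted this in ZFC, and a uniform counterexample came later.

\begin{thm}[Bartoszy\'nski--Tsaban \cite{ideals}]\label{bt}
There is a dominating set $S\sbst\roth$ such that $S\cup\Fin$ is Menger, but not $\sigma$-compact.
\end{thm}

By Lemma \ref{hur}, this example is not hereditarily Menger.
The older counterexamples, the Luzin and Sierpi\'nski sets obtained from the
Continuum Hypothesis, behave better. They satisfy $\sfin(\rmB,\rmB)$, which is Menger's
property with countable Borel covers in place of open ones. So do all sets of
cardinality less than $\fd$. These facts are in the paper of Scheepers and Tsaban \cite{CBC},
where it is also proved that $\sfin(\rmB,\rmB)$ is the same as $\sone(\rmB_\Gamma,\rmB)$:
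From each sequence of countable point-cofinite Borel covers, one can form a cover by taking
one set from each term. This is the weakest property in the Borel version of the Scheepers Diagram.

\begin{lem}[folklore]\label{borel}
A set of reals satisfying $\sfin(\rmB,\rmB)$ is hereditarily Menger.
\end{lem}
\begin{proof}
Let $X$ be such a set, and let $\cU_1,\cU_2,\dots$ be countable families of open subsets of $X$,
each covering a set $Y\sbst X$. Apply $\sfin(\rmB,\rmB)$ to the covers
$\cU_n\cup\{X\sm\bigcup\cU_n\}$. The added sets are disjoint from $Y$.
\end{proof}

The following problem was posed in the sixth issue of the \emph{SPM Bulletin}; see
the problem list in \cite{SPM}. We know of no earlier solution.

\begin{prob}[SPM Bulletin]\label{prob}
Does ZFC prove that some uncountable set of reals satisfies $\sone(\rmB_\Gamma,\rmB)$?
\end{prob}

By Lemma \ref{borel}, it is a more modest task to find, in ZFC, an uncountable set of reals
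that is hereditarily Menger. We call this the \emph{hereditary Menger Problem}.

For the two classical strengthenings of Menger's property, the answers have long been known.
Sets of reals with Rothberger's property $\sone(\rmO,\rmO)$, where each $\cF_n$ is a singleton,
are countable in Laver's model \cite{Laver}.
Hurewicz's property $\ufin(\rmO,\Gamma)$ asks that each point lie in all but finitely many
of the sets $\bigcup\cF_n$. If a set of reals has it hereditarily, then its relative $G_\delta$ subsets
are relatively $F_\sigma$ \cite{FM88}, and Miller \cite{Miller79} proved that, consistently, only countable sets
are like that.

Menger's property is harder to deal with. If every hereditarily Menger set of reals is countable, then
$\fd=\aleph_1$, and yet there are no Luzin or Sierpi\'nski sets. This excludes the Cohen, Hechler,
Laver, Mathias, Miller, random, and Sacks models. Starting from the Continuum Hypothesis,
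one has to equip each uncountable set with a subset that maps onto a dominating family,
while keeping $\fd$ small. We prove that this can be done.

\begin{thm}\label{main}
If ZFC is consistent, then so is ZFC together with the following statement:
For each uncountable $X\sbst\PN$, there is a continuous map $\varphi\colon\PN\to\PN$
such that $\varphi[X]$ contains a scale.
\end{thm}

The next lemma connects this statement with the problems above.

\begin{lem}[folklore]\label{char}
For $X\sbst\PN$, the following are equivalent:
\begin{enumerate}
\item $X$ is not hereditarily Menger;
\item There is a continuous $\varphi\colon\PN\to\PN$ such that $\varphi[X]\cap\roth$ is dominating;
\item Some relative $G_\delta$ subset of $X$ is not Menger.
\end{enumerate}
\end{lem}
\begin{proof}
$(1\Rightarrow 2)$ Let $Y\sbst X$ be non-Menger. Refining the covers that witness this, we find
clopen sets $U^n_m\sbst\PN$ such that $Y\sbst\bigcup_mU^n_m$ for all $n$, and for no $f\in\NN$
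is $Y$ covered by the sets $U^n_m$ with $n\in\N$ and $m\le f(n)$.
For $x\in\PN$, let $g_x(n)$ be the least $m$ with $x\in U^n_m$, or $\infty$ if there is none. Put
$$\varphi(x)=\{g_x(1)+\dots+g_x(n) : n\in\N\}\cap\N.$$
Whether $m\in\varphi(x)$ is determined by the membership of $x$ in the sets $U^n_i$ with $n,i\le m$.
Thus, $\varphi$ is continuous. For each $f\in\NN$, some $y\in Y$ has
$f(n)<g_y(n)\le\varphi(y)(n)$ for all $n$.

$(2\Rightarrow 3)$ The set $X\cap\varphi^{-1}[\roth]$ is $G_\delta$ in $X$, and has a dominating
continuous image. Use Lemma \ref{hur}.

$(3\Rightarrow 1)$ is trivial.
\end{proof}

\begin{cor}\label{answer}
The existence of an uncountable hereditarily Menger set of reals is independent of ZFC.
The same is true of $\sfin(\rmB,\rmB)$, and the answer to Problem \ref{prob} is negative.
\end{cor}
\begin{proof}
Luzin sets provide consistent examples. For the other direction, use Theorem \ref{main} and
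Lemmata \ref{char} and \ref{borel}. The irrationals embed into $\PN$, so subsets of $\R$ are covered too.
\end{proof}

One step in the proof of Theorem \ref{main} uses an argument from Tsaban's proof \cite[Section 2]{Book}
of the Bartoszy\'nski--Shelah Theorem \cite{BaSh01}, that a $\fb$-scale together with $\Fin$ has
Hurewicz's property. There, a recursion of Galvin and Miller \cite{GM} alternates between choosing
an open set and choosing the end of an interval, so that the $i$-th open set catches everything that
omits the $i$-th interval. A sparse set cannot meet all of the first few intervals, and so
finitely many of these open sets suffice. We run this argument on possible extensions of a
forcing condition, in place of members of a cover (Lemma \ref{bins}).
That lemma is used in showing that the forcing is proper, and adds no unbounded reals.

The closest forcing precedent known to us is due to Judah and Shelah \cite{JS91}, who
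made a specially constructed set into a Q-set without adding unbounded reals.
Here, the set is not ours to choose. Menger's property has been used to guide a fusion before,
for example by Haberl, Szewczak, and Zdomskyy in the Sacks model \cite{HSZ}.

\section{Finitely many answers to all requests}

Throughout this section and the next one, \emph{$X\sbst\PN$ is an uncountable set such that
$X\sm E$ is Menger for each countable set $E$.}

A sequence $W_1,W_2,\dots$ of clopen subsets of $\PN$ defines a continuous map
$\varphi\colon\PN\to\PN$, by $\varphi(x)=\{m : x\in W_m\}$. We approximate such sequences by
\emph{words}, that is, finite sequences $s=(s(1),\dots,s(|s|))$ of clopen subsets of $\PN$.
There are only countably many words. For $x\in\PN$, let
$$s[x]=\{m\le|s| : x\in s(m)\}.$$
If the word $t$ extends $s$, then the number of times $x$ is \emph{hit between $s$ and $t$} is $|t[x]\sm s[x]|$.
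We want some points of $X$ to be hit infinitely often, but very rarely.

\begin{defn}\label{position}
A \emph{position} $u$ consists of a word $s_u$, a finite set $Q_u\sbst\PN$, a clopen set
$R_u\sbst\PN\sm Q_u$, and an integer $k_u\ge 0$.
\begin{enumerate}
\item A position $v$ \emph{follows} $u$ if $s_v$ properly extends $s_u$, and each point of $Q_u$
is hit at least once between $s_u$ and $s_v$.
\item A \emph{request} at $u$ is a triple $(H,F,G)$ of finite sets $H\sbst F\sbst G\sbst\PN$ with
$$|H|\le 1,\qquad F\sbst R_u,\qquad G\cap Q_u=\emptyset,\qquad |G|\le k_u.$$
\item A position $v$ \emph{grants} this request if $v$ follows $u$, $G\sbst R_v$, and between
$s_u$ and $s_v$, each point of $H$ is hit exactly once, and no point of $F\sm H$ is hit.
\end{enumerate}
\end{defn}

Informally, the points of $Q_u$ are bound to be hit again, whereas any $k_u$ points of $R_u$
are under our control. A request prescribes what happens to some controlled points, and asks
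that some further points be brought under control.
Note that, for a fixed request at $u$, whether $v$ grants it depends only on $s_v$ and $R_v$.

\begin{defn}\label{system}
A \emph{system} is a nonempty countable set $\cT$ of \emph{nodes}, together with a transitive
relation $<$ on $\cT$, a position $(s_u,Q_u,R_u,k_u)$ for each node $u$, and a countable
\emph{exceptional set} $E\sbst\PN$, such that:
\begin{enumerate}
\item[(S1)] If $u<v$, then $v$ follows $u$.
\item[(S2)] For each node $u$, each request $(H,F,G)$ at $u$ with $H\sbst X\sm E$, and each $n$,
there is a node $v>u$ with $k_v\ge n$ that grants this request.
\end{enumerate}
The set of all initial segments of the words $s_u$, $u\in\cT$, is denoted $\tr(\cT)$.
\end{defn}

Here and below, a node is used as a name for its position, although distinct nodes may
have the same position. Since $(\emptyset,\emptyset,\emptyset)$ is always a request, no node is maximal.

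\begin{exam}\label{full}
The positions $(s,\emptyset,\PN,k)$, ordered by proper extension of words, form a system with
$E=\emptyset$. To grant $(H,F,G)$, append one clopen set that contains $H$ and is disjoint from $F\sm H$.
\end{exam}

\begin{lem}\label{long}
In \textup{(S2)}, one may require in addition that $|s_v|\ge n$.
\end{lem}
\begin{proof}
Let $v_1>u$ grant the request, with $k_{v_1}\ge\max\{n,|G|\}$. Then $(\emptyset,G,G)$ is a request
at $v_1$. Let $v_2>v_1$ grant it, with $k_{v_2}\ge\max\{n,|G|\}$, and continue in this way.
Each $v_i$ grants the original request at $u$, and $|s_{v_i}|\ge i$.
\end{proof}

We need two ways of thinning out a system. The first one keeps finitely many points from ever
being hit again.

\begin{lem}\label{avoid}
Let $\cT$ be a system, $v\in\cT$, and $G_0\sbst R_v$, with $|G_0|\le k_v$.
There is a system $\cT'$ with $\tr(\cT')\sbst\tr(\cT)$ such that, for each $w\in\cT'$,
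the word $s_w$ extends $s_v$, and no point of $G_0$ is hit between $s_v$ and $s_w$.
\end{lem}
\begin{proof}
Let $\cT'$ consist of the nodes $w\ge v$ such that $G_0\sbst R_w$, $|G_0|\le k_w$, and no point
of $G_0$ is hit between $s_v$ and $s_w$. Then $v\in\cT'$. Keep the order and the positions,
except that $k_w$ is replaced by $k_w-|G_0|$. Add $G_0$ to the exceptional set $E$.

(S1) is inherited. Let $(H,F,G)$ be a request at $w$ in $\cT'$, with $H\sbst X\sm(E\cup G_0)$,
and let $n$ be given. Then $(H,F\cup G_0,G\cup G_0)$ is a request at $w$ in $\cT$.
Let $w'>w$ grant it in $\cT$, with $k_{w'}\ge n+|G_0|$. As $H\cap G_0=\emptyset$, the node $w'$
belongs to $\cT'$, and is as required in (S2).
\end{proof}

The second one has a single point hit again and again, as slowly as we wish.

\begin{lem}\label{slow}
Let $\cT$ be a system, and $f\in\NN$. There are $x\in X$, $i_0\ge0$, and a system $\cT'$
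with $\tr(\cT')\sbst\tr(\cT)$ such that, for each $w\in\cT'$:
\begin{enumerate}
\item $x\in Q_w$; and
\item Whenever $i_0<i\le|s_w[x]|$, the $i$-th element of $s_w[x]$ is at least $f(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be the exceptional set of $\cT$. Take a node $u$ with $k_u\ge1$ and, $X$ being uncountable,
a point $x\in X\sm(E\cup Q_u)$. The request $(\emptyset,\emptyset,\{x\})$ at $u$ yields a node $u_0$
with $x\in R_{u_0}$ and $k_{u_0}\ge 1$. Let $i_0=|s_{u_0}[x]|$.

Call a node $w\in\cT$ \emph{slow} if $x\in R_w$, $k_w\ge1$, and (2) holds for $w$.
The node $u_0$ is slow. The nodes of $\cT'$ are the pairs $(w,V)$, where $w$ is slow and
$V$ is a clopen neighborhood of $x$. The position of $(w,V)$ is
$$(s_w,\ Q_w\cup\{x\},\ R_w\sm V,\ k_w-1).$$
Let $(w,V)<(w',V')$ if $w<w'$, and $x$ is hit between $s_w$ and $s_{w'}$.
The exceptional set remains $E$. This relation is transitive, and (S1), (1), and (2) hold.

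For (S2), let $(H,F,G)$ be a request at $(w,V)$ with $H\sbst X\sm E$, and let $n$ be given.
Then $x\notin G$. Put $G^+=G\cup\{x\}$ and $i=|s_w[x]|+1$.
In $\cT$, the triple $(H,F\cup\{x\},G^+)$ is a request at $w$. By Lemma \ref{long}, it is
granted by some $v>w$ with $k_v\ge|G^+|$ and $|s_v|\ge f(i)$.
Next, $(\{x\},G^+,G^+)$ is a request at $v$. Let $w'>v$ grant it, with $k_{w'}\ge n+1$.

Between $s_w$ and $s_{w'}$, the point $x$ is hit exactly once, at a place beyond $f(i)$.
Thus, $w'$ is slow. No point of $G$ is hit between $s_v$ and $s_{w'}$.
Therefore, if $V'$ is a clopen neighborhood of $x$ disjoint from $G$, then
$(w',V')>(w,V)$, and $(w',V')$ grants $(H,F,G)$.
\end{proof}

Our aim is to make a system finitely branching. Granting is an open condition on the points of a request,
but the requests at $u$ do not form a compact set: The points of $G$ may come arbitrarily close to $Q_u$.
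Such points must be postponed, and there is a danger that meanwhile, new points of the sets $Q_v$
fall on them, or ever closer to them.

For a position $u$ and $x\in\PN$, define the \emph{depth} of $x$ at $u$ by
$$d_u(x)=\min\{m\in\N : (\forall y\in Q_u)\ x\cap[1,m)\neq y\cap[1,m)\},$$
with $d_u(x)=\infty$ for $x\in Q_u$. The sets $\{x : d_u(x)<m\}$ are clopen,
and they increase to $\PN\sm Q_u$. The following lemma says that postponed points need not get deeper.
Its proof is the argument of \cite{GM, Book}, applied to the set of depths of the points in a request.

\begin{lem}\label{bins}
Let $u$ be a position, and let $\cV$ be a set of nodes such that each request of the form
$(\emptyset,F,G)$ at $u$ is granted by a member of $\cV$. There is a finite $I\sbst\cV$ with the
following property. For each request $(\emptyset,F,G)$ at $u$, there are $v\in I$ and a set $F'$
such that:
\begin{enumerate}
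\item $F\sbst F'\sbst G$, and $v$ grants $(\emptyset,F,F')$; and
\item For each $x\in G\sm F'$, we have $d_u(x)>k_u$ and $d_v(x)\le d_u(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n=k_u$. We choose numbers $a(1)<\dots<a(n+2)$ and finite sets $I_1,\dots,I_{n+1}\sbst\cV$,
alternately. Write $K_i=\{x : d_u(x)<a(i)\}$.
As $R_u$ is compact and disjoint from $Q_u$, we can take $a(1)>n$ with $R_u\sbst K_1$.

Assume that $a(i)$ is chosen. For $l,m\ge0$ with $l+m\le n$, each tuple in the compact space
$(R_u)^l\times (K_i)^m$ defines a request $(\emptyset,F,G)$ at $u$, where $F$ is the set of
its first $l$ coordinates, and $G$ is the set of all of its coordinates. The tuples whose requests are
granted by a fixed $v$ form an open set. Thus, there is a finite $I_i\sbst\cV$ such that each request
$(\emptyset,F,G)$ at $u$ with $G\sbst K_i$ is granted by a member of $I_i$.
Choose $a(i+1)>a(i)$ such that
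$$d_u(y)<a(i+1)\quad\text{for all }v\in I_i\text{ and }y\in Q_v\sm Q_u.$$

Let $I=I_1\cup\dots\cup I_{n+1}$, and consider a request $(\emptyset,F,G)$ at $u$.
The points of $G$ have at most $n$ depths, and there are $n+1$ intervals $[a(i),a(i+1))$.
Fix $i$ such that the $i$-th interval contains none of these depths.
Let $F'=G\cap K_i$. Then $F\sbst F'$, and some $v\in I_i$ grants $(\emptyset,F,F')$.

Let $x\in G\sm F'$. By the choice of $i$, we have $d_u(x)\ge a(i+1)>n$.
It remains to see that $x$ differs from each $y\in Q_v$ on the interval $[1,d_u(x))$.
For $y\in Q_u$, this is the definition of $d_u(x)$. For $y\in Q_v\sm Q_u$, we have $d_u(y)<d_u(x)$.
If $x$ agreed with $y$ on $[1,d_u(y))$, it would follow that $d_u(x)\le d_u(y)$, which is not the case.
\end{proof}

Say that a system is \emph{finitely branching} if, under its order, it is a tree of height $\omega$
with a single root, in which each node has finitely many immediate successors.
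The root has height $0$.

\begin{thm}\label{finite}
For each system $\cT$, there are a finitely branching system $\cS$ and a map $\pi\colon\cS\to\cT$
preserving the relation $<$, such that $s_{\pi(u)}=s_u$ and $Q_{\pi(u)}=Q_u$ for all $u\in\cS$.
\end{thm}
\begin{proof}
Let $E$ be the exceptional set of $\cT$, and fix $t_0\in\cT$. Let $\cT^*$ be the countable tree of all
finite sequences $t_0<t_1<\dots<t_n$ in $\cT$ with $k_{t_i}\ge i$ for all $i$, ordered by proper extension.
Give such a sequence the position $(s_{t_n},Q_{t_n},R_{t_n},n)$, and let $\pi$ map it to $t_n$.
Then (S1) holds in $\cT^*$, and $k_u$ is the height of $u$. Each request at $u\in\cT^*$ with
$H\sbst X\sm E$ is granted by an \emph{immediate} successor of $u$.
For each $u\in\cT^*$, we choose two finite sets $I(u)$ and $J(u)$ of immediate successors of $u$.

\smallskip
\emph{The sets $I(u)$.} Let $I(u)$ be given by Lemma \ref{bins}, with $\cV$ the set of immediate
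successors of $u$. Passing from $u$ to a member of $I(u)$ will be called an \emph{$I$-step}.

\smallskip
\emph{The sets $J(u)$.} Enumerate $\cT^*=\{u_1,u_2,\dots\}$. For $j\in\N$, let $N_j$ be the set of
nodes of height $j$ that can be reached from one of $u_1,\dots,u_j$ by zero or more $I$-steps.
Each $N_j$ is finite. Call a request of the form $(\{x\},G,G)$ \emph{$j$-separated} if
all points of $G\sm\{x\}$ differ from $x$ on $[1,j)$.

Fix $j\in\N$ and $z\in X\sm E$. Let $u\in N_j$. If $z\notin R_u$, put $J(u,z)=\emptyset$.
Otherwise, let $K$ be the compact set of all points of $R_u$ that differ from $z$ on $[1,j)$.
The $j$-separated requests $(\{z\},G,G)$ at $u$ are those where $G\sm\{z\}$ is the set of coordinates
of a tuple in $K^m$, for some $m<j$. By compactness, there is a finite set $J(u,z)$ of immediate
successors of $u$ such that each of these requests is granted by a member of $J(u,z)$.

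Let $O(j,z)$ be the set of points that agree with $z$ on $[1,j)$, and also agree with $z$ about
membership in each of the following clopen sets: $R_u$ for $u\in N_j$, and $R_v$ and the entries of $s_v$
for $v\in\bigcup_{u\in N_j}J(u,z)$. There are finitely many of these, so $O(j,z)$ is an open
neighborhood of $z$. We have:
\begin{itemize}
\item[$(*)$] If $u\in N_j$ and $x\in O(j,z)$, then each $j$-separated request $(\{x\},G,G)$ at $u$
is granted by a member of $J(u,z)$.
\end{itemize}
Indeed, replacing $x$ by $z$ gives a $j$-separated request at $u$, and a member of $J(u,z)$ that
grants the new request grants the old one, too.

For each $j$, the sets $O(j,z)$, $z\in X\sm E$, cover the Menger set $X\sm E$.
Take finite sets $A_j\sbst X\sm E$ such that each point of $X\sm E$ belongs to
$\bigcup_{z\in A_j}O(j,z)$ for infinitely many $j$.
For $u\in N_j$, let $J(u)=\bigcup_{z\in A_j}J(u,z)$; here $j$ is determined by $u$, being its height.
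For all other nodes, let $J(u)=\emptyset$.

\smallskip
\emph{The system.} Let $\cS$ be the smallest subset of $\cT^*$ that contains the root, and contains
$I(u)\cup J(u)$ whenever it contains $u$. Its order and positions are those of $\cT^*$,
and its exceptional set is $E$. Only (S2) needs a proof.

Let $u\in\cS$, let $(H,F,G)$ be a request at $u$ with $H\sbst X\sm E$, and let $n$ be given.
We construct a path $u=w_0<w_1<\dots$ of $I$-steps, and sets $F=F_0\sbst F_1\sbst\dots\sbst G$,
such that $(\emptyset,F_i,G)$ is a request at $w_i$. Given $w_i$ and $F_i$, Lemma \ref{bins} provides
$w_{i+1}\in I(w_i)$ and $F_{i+1}$ such that $w_{i+1}$ grants $(\emptyset,F_i,F_{i+1})$, and
$$k_{w_i}<d_{w_i}(x)\quad\text{and}\quad d_{w_{i+1}}(x)\le d_{w_i}(x)\qquad\text{for all }x\in G\sm F_{i+1}.$$
The points of $F_{i+1}$ lie in $R_{w_{i+1}}$, and the other points of $G$ have finite depth at $w_{i+1}$.
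Thus, $G\cap Q_{w_{i+1}}=\emptyset$, and $(\emptyset,F_{i+1},G)$ is a request at $w_{i+1}$.

If $x\in G\sm F_{i+1}$, then
$$i\le k_{w_i}<d_{w_i}(x)\le d_u(x)<\infty.$$
It follows that, for all large $i$, we have $F_i=G$, and therefore $G\sbst R_{w_i}$.
No point of $F$ is hit along the path. If $H=\emptyset$, then $w_i$ is as required for all large $i$.

Assume that $H=\{x\}$. For all large $j$, the node $w$ of height $j$ on the path belongs to $N_j$,
and $(\{x\},G,G)$ is a $j$-separated request at $w$. Choose such a $j\ge n$ for which, in addition,
$x\in O(j,z)$ for some $z\in A_j$. By $(*)$, some $v\in J(w)$ grants $(\{x\},G,G)$ at $w$.
Then $v\in\cS$, $v>u$, $k_v\ge n$, and $v$ grants $(H,F,G)$ at $u$.
\end{proof}

\section{A dominating image, with no unbounded real}

Recall that a forcing notion is \emph{$\NN$-bounding} if each element of $\NN$ in the extension is
bounded by one from the ground model. Stronger conditions are smaller.

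\begin{defn}
$\bP_X$ is the family of all sets of words $p$, closed under initial segments, such that
$\tr(\cT)\sbst p$ for some system $\cT$. We then say that $\cT$ is a system \emph{in} $p$.
The order of $\bP_X$ is inclusion.
\end{defn}

By Example \ref{full}, the set of all words is a condition. Clearly, $|\bP_X|\le\fc$.

For each node $u$ of a system, the nodes $v\ge u$ form a system. Thus, by Lemma \ref{long},
for each $n$ there are densely many conditions that contain exactly one word of length $n$.
It follows that a generic filter determines a sequence $W_1,W_2,\dots$ of clopen sets, whose initial
segments belong to all conditions in the filter. Let $\dot\varphi$ be a name for the continuous map
$x\mapsto\{m : x\in W_m\}$.\footnote{As usual, clopen sets are identified with their finite codes.}

\begin{lem}\label{union}
If $q,q_1,\dots,q_m\in\bP_X$ and $q\sbst q_1\cup\dots\cup q_m$, then $\{q_1,\dots,q_m\}$ is predense below $q$.
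\end{lem}
\begin{proof}
Let $r\sbst q$ be a condition, and let $\cT$ be a system in $r$. We claim that there are $i$ and
$u\in\cT$ such that $s_v\in q_i$ for all $v\ge u$. Otherwise, we could choose nodes
$v_1\le\dots\le v_m$ with $s_{v_i}\notin q_i$, and then $s_{v_m}$ would belong to none of the sets $q_i$.
For $i$ and $u$ as claimed, the nodes $v\ge u$ form a system in $r\cap q_i$.
\end{proof}

A request can be granted and a dense set met at the same time.

\begin{lem}\label{dense}
Let $\cT$ be a system in $q\in\bP_X$, with exceptional set $E$. Let $(H,F,G)$ be a request at
$u\in\cT$ with $H\sbst X\sm E$, let $D\sbst\bP_X$ be dense, and let $n\in\N$. There are
a condition $q'\sbst q$ in $D$, a system $\cT'$ in $q'$, and a node $u'\in\cT'$ with $k_{u'}\ge n$,
such that the position of $u'$ grants the request $(H,F,G)$ at $u$.
\end{lem}
\begin{proof}
Let $v\in\cT$ grant the request, with $k_v\ge|G|$. By Lemma \ref{avoid}, there is a condition
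$r\sbst q$ all of whose words are comparable with $s_v$, and hit no point of $G$ after $s_v$.
Take $q'\sbst r$ in $D$, and a system $\cT'$ in $q'$. By Lemma \ref{long}, there is $w\in\cT'$ with
$|s_w|\ge|s_v|$ and $k_w\ge|G|$. Then $s_w$ extends $s_v$.

The node $w$ is not maximal, so by (S1), each point of $Q_w$ is hit after $s_w$ by a word from $q'$.
Thus, $G\cap Q_w=\emptyset$, and $(\emptyset,\emptyset,G)$ is a request at $w$. Let $u'>w$ grant it,
with $k_{u'}\ge n$. Then $G\sbst R_{u'}$, the word $s_{u'}$ extends $s_v$, and no point of $G$ is hit
between $s_v$ and $s_{u'}$. As $v$ grants $(H,F,G)$ at $u$, so does $u'$.
\end{proof}

\begin{thm}\label{proper}
$\bP_X$ is proper and $\NN$-bounding.
\end{thm}
\begin{proof}
Let $\theta$ be a large regular cardinal, $M$ a countable elementary submodel of $H(\theta)$
with $X\in M$, and $p\in\bP_X\cap M$. We find a condition $p^*\sbst p$ such that, for each dense open
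$D\in M$, a \emph{finite} subset of $D\cap M$ is predense below $p^*$.
This suffices: Such a $p^*$ is $(M,\bP_X)$-generic, and if $\dot f\in M$ names an element of $\NN$,
then $p^*$ leaves only finitely many possibilities for each value $\dot f(n)$.

Let $D_1,D_2,\dots$ list the dense open subsets of $\bP_X$ that belong to $M$.
We define a system $\cT_M$. Its nodes are the quadruples $(m,q,\cT,u)\in M$ such that $m\ge0$,
$q\sbst p$ is a condition that belongs to each of $D_1,\dots,D_m$, $\cT$ is a system in $q$, and $u\in\cT$.
The position of this node is that of $u$. Let
$$(m,q,\cT,u)<(m',q',\cT',u')$$
if $m<m'$, $q'\sbst q$, and the position of $u'$ follows that of $u$.
The exceptional set is $\PN\cap M$.

The set $\cT_M$ is countable and, by elementarity, nonempty. Its order is transitive, and (S1) holds.
For (S2), let $(H,F,G)$ be a request at a node $(m,q,\cT,u)$, with $H\sbst X\sm M$, and let $n$ be given.
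The exceptional set of $\cT$ is a countable element of $M$, hence a subset of $M$.
Thus, Lemma \ref{dense} applies, with $D=D_1\cap\dots\cap D_{m+1}\in M$.
Let $s$ and $R$ be the word and the clopen set of the node that it provides.
The request need not belong to $M$, but $s$ and $R$ do, since $M$ contains all words and all clopen sets.
The following statement has parameters in $M$, and holds in $H(\theta)$:\footnote{Systems are countable,
so their nodes may be taken to be natural numbers.}
\begin{quote}
There are $q'\sbst q$ in $D$, a system $\cT'$ in $q'$, and $u'\in\cT'$, with
$s_{u'}=s$, $R_{u'}=R$, and $k_{u'}\ge n$.
\end{quote}
Take witnesses $q',\cT',u'$ in $M$. Granting depends only on $s$ and $R$. Therefore,
$(m+1,q',\cT',u')$ is a node of $\cT_M$ above the given one, and it grants the request.

Apply Theorem \ref{finite} to $\cT_M$, to obtain a finitely branching system $\cS$ and a map
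$\pi\colon\cS\to\cT_M$. Let $p^*=\tr(\cS)$. For $w\in\cS$, let $q_w$ be the second coordinate of $\pi(w)$.
Then $s_w\in q_w\sbst p$, and so $p^*\sbst p$.

Fix $m\in\N$, and let $L$ be the finite set of nodes of height $m$ in $\cS$.
For $w\in L$, the first coordinate of $\pi(w)$ is at least $m$, and thus $q_w\in D_m\cap M$.
Each word in $p^*$ is an initial segment of some $s_v$ with $v\ge w\in L$, and
$s_v\in q_v\sbst q_w$. Thus, $p^*\sbst\bigcup_{w\in L}q_w$.
By Lemma \ref{union}, the set $\{q_w : w\in L\}$ is predense below $p^*$.
\end{proof}

\begin{thm}\label{dom}
$\bP_X$ forces that $\dot\varphi[X]\cap\roth$ is dominating.
\end{thm}
\begin{proof}
By Theorem \ref{proper}, it suffices to dominate the functions from the ground model.
Let $f\in\NN$ and $p\in\bP_X$. Apply Lemma \ref{slow} to a system in $p$, to obtain $x\in X$, $i_0$, and $\cT'$.
Apply Theorem \ref{finite} to $\cT'$, to obtain a finitely branching system $\cS$.
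Then $q=\tr(\cS)$ is a condition below $p$.

We have $x\in Q_w$ for all $w\in\cS$. By (S1), $|s_w[x]|\ge n$ for each node $w$ of height $n$.
There are finitely many such nodes, and so each sufficiently long word in $q$ extends the word of one of them.
Thus, $q$ forces that $\dot\varphi(x)$ is infinite.
By Lemma \ref{slow}(2), $q$ also forces that $\dot\varphi(x)(i)\ge f(i)$ for all $i>i_0$.
\end{proof}

\section{A model with no uncountable examples}

We use the following standard preservation theorems; see also \cite{Abraham}.

\begin{thm}[Shelah \cite{PIF}]\label{iter}
Assume the Continuum Hypothesis. Let $\bP_\delta$, $\delta\le\omega_2$, be a countable support iteration
in which each iterand is forced to be proper, $\NN$-bounding, and of cardinality at most $\aleph_1$.
Then $\bP_\delta$ is proper, $\NN$-bounding, and satisfies the $\aleph_2$-chain condition.
If $\delta<\omega_2$, then $\bP_\delta$ has a dense subset of cardinality at most $\aleph_1$, and forces
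the Continuum Hypothesis.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Start with a model $V$ of $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$.
We define a countable support iteration of length $\omega_2$, and denote by $V_\alpha$ the model
obtained after $\alpha$ steps. At stage $\alpha$, a bookkeeping function presents a name for an
uncountable set $X_\alpha\sbst\PN$ in $V_\alpha$. If $X_\alpha$ is hereditarily Menger in $V_\alpha$,
force with $\bP_{X_\alpha}$, as defined there. Otherwise, use the trivial forcing.

By induction, using Theorems \ref{proper} and \ref{iter}, the Continuum Hypothesis holds in
$V_\alpha$ for each $\alpha<\omega_2$, and all iterands are as required in Theorem \ref{iter}.
Thus, cardinals are preserved, and each element of $\NN$ in $V_{\omega_2}$ is bounded by one from $V$.
In particular, $\fd=\aleph_1$ in $V_{\omega_2}$.

By the chain condition, each subset of $\PN$ of cardinality $\aleph_1$ in $V_{\omega_2}$ belongs to some
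$V_\alpha$ with $\alpha<\omega_2$. For each such $\alpha$, there are only $\aleph_2$ nice
$\bP_\alpha$-names, over a dense set of cardinality at most $\aleph_1$, for $\omega_1$-sequences of reals.
We may therefore arrange the bookkeeping so that each of these sets occurs as some $X_\alpha$.

In $V_{\omega_2}$, let $X\sbst\PN$ be uncountable, and take $\alpha$ with $X_\alpha\sbst X$.
In $V_{\alpha+1}$, there is a continuous $\varphi\colon\PN\to\PN$ such that each $f\in\NN\cap V$ is
$\le^*$ some member of $\varphi[X_\alpha]\cap\roth$. This follows from Theorem \ref{dom} if $X_\alpha$ is
hereditarily Menger in $V_\alpha$, and from Lemma \ref{char} if it is not.
The clopen sets $\{x : m\in\varphi(x)\}$ define a continuous map in $V_{\omega_2}$ as well,
with the same values on $X_\alpha$. Thus, in $V_{\omega_2}$, the set $\varphi[X]\cap\roth$ is dominating.
As $\fd=\aleph_1$, it contains a scale.
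\end{proof}

The Continuum Hypothesis fails in this model, since there are no Luzin sets.
This lets us pass from sets of reals to general spaces.

\begin{cor}\label{metric}
In the model of Theorem \ref{main}, every hereditarily Menger metrizable space is countable.
\end{cor}
\begin{proof}
Such a space is Lindel\"of, and thus separable. If it is uncountable, take a subspace of cardinality
$\aleph_1$. As $\aleph_1<\fc$, this subspace is zero-dimensional, and embeds into $\PN$.
This contradicts Theorem \ref{main} and Lemma \ref{char}.
\end{proof}

\begin{cor}\label{regular}
In the model of Theorem \ref{main}, the following are equivalent for each regular space $X$:
\begin{enumerate}
\item $X$ is hereditarily Menger;
\item $X$ is hereditarily Lindel\"of, and its continuous metrizable images are countable;
\item Each subspace of $X$ satisfies both $\sone(\rmO,\rmO)$ and $\ufin(\rmO,\Gamma)$.
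\end{enumerate}
\end{cor}
\begin{proof}
$(1\Rightarrow 2)$ Continuous images of hereditarily Menger spaces are hereditarily Menger.
Use Corollary \ref{metric}.

$(2\Rightarrow 3)$ Let $\cU_1,\cU_2,\dots$ be families of open subsets of $X$, each covering a set $Y\sbst X$.
We may assume that they are countable. As $X$ is regular and hereditarily Lindel\"of, each member
of these families is the cozero set of a continuous function. Together, these functions map $X$ into $\R^\N$,
and the image is countable. Thus, $Y=\bigcup_nY_n$, where each member of each family either contains
$Y_n$ or is disjoint from it. For Rothberger's property, take a member of $\cU_n$ containing $Y_n$.
For Hurewicz's, take finitely many members of $\cU_n$ covering $Y_1\cup\dots\cup Y_n$.

$(3\Rightarrow 1)$ is immediate.
\end{proof}

\section{What survives in ZFC}

Metrizability cannot be weakened to regularity in Corollary \ref{metric}.
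Moore's L space \cite{Moore} is an uncountable regular space as in Corollary \ref{regular}(2),
and the implication $(2\Rightarrow3)$ was proved in ZFC.

In our model, each uncountable set of reals has a relative $G_\delta$ subset that is not Menger.
One cannot ask for an $F_\sigma$ subset instead, since those inherit Menger's property.
For the set in Theorem \ref{bt}, it is enough to remove countably many points.
A variant of Luzin's construction shows that this cannot be the case for all sets.

\begin{prop}[folklore]\label{coctbl}
There is an uncountable set $X\sbst\PN$ such that $X\sm E$ is Menger for each countable set $E$.
\end{prop}
\begin{proof}
If $\fd>\aleph_1$, take any set of cardinality $\aleph_1$. Assume that $\fd=\aleph_1$, and fix
$\{f_\beta : \beta<\omega_1\}\sbst\NN$ such that each element of $\NN$ is bounded, everywhere, by some $f_\beta$.
We choose pairwise disjoint countable dense sets $D_\alpha=\{x^\alpha_n : n\in\N\}\sbst\PN$, for $\alpha<\omega_1$.
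Once $D_\gamma$ is chosen, the sets
$$U(\gamma,\beta)=\bigcup_{n\in\N}\{y : y\cap[1,f_\beta(n))=x^\gamma_n\cap[1,f_\beta(n))\}$$
are open and dense. By the Baire Category Theorem, $D_\alpha$ can be chosen inside
$\bigcap_{\beta,\gamma<\alpha}U(\gamma,\beta)$. Let $X=\bigcup_\alpha D_\alpha$.

Given a countable $E$, take $\gamma$ with $D_\gamma\cap E=\emptyset$.
An open set containing $D_\gamma$ contains some $U(\gamma,\beta)$, and therefore all but countably
many points of $X$. Thus, given a sequence of open covers of $X\sm E$, one set from each cover suffices for
$D_\gamma$, and a second set from each cover suffices for the countably many points that remain.
\end{proof}

The iteration used for Theorem \ref{main} gives $\fc=\aleph_2$. Enlarging the continuum
afterwards by Cohen or random reals does not help, because this adds Luzin or Sierpi\'nski sets.

\begin{prob}
Is it consistent with $\fc>\aleph_2$ that every hereditarily Menger set of reals is countable?
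\end{prob}

\end{document}
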